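\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\bT}{\mathbf T}
\newcommand{\bS}{\mathbf S}
\newcommand{\bP}{\mathbf P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\PT}{\mathscr P_\Theta(\TT)}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\hit}[1]{\langle #1\rangle}
\newcommand{\dd}{\mathrm d}

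\title{Branching random tessellations with interaction:\\
Uniqueness, phase transition and the degenerate start}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a branching random tessellation, the cells of a tessellation of $\RR^d$ are divided in continuous time at rates that depend on their surroundings. Georgii, Schreiber and Th\"ale proved that such a process exists for every moderate division kernel and every stationary initial distribution of finite intensity, and asked when it is unique. We show that it is always unique if and only if $d\le2$. In every dimension, uniqueness holds under a moment condition of order $d-1$ on the initial tessellation. For $d\ge2$ this order cannot be lowered, even if the interaction is arbitrarily weak. We also prove existence for all bounded kernels of bounded range and all initial tessellations, and both existence and uniqueness for the process started from the single cell $\RR^d$.
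\end{abstract}

\section{Introduction}

Random tessellations that arise by repeated cell division serve as models for crack patterns and other hierarchical structures. The basic example is the STIT tessellation of Nagel and Wei\ss\ \cite{NW}, whose cells split independently. Georgii, Schreiber and Th\"ale \cite{GST} let the cells interact. In their \emph{branching random tessellations} (BRTs), the rate at which a hyperplane cuts a cell is given by a \emph{division kernel}, which may depend on the shapes, the colours and the past of the surrounding cells. For a class of bounded-range kernels called \emph{moderate}, they characterised the translation invariant BRTs by a variational principle. From this they deduced that such a BRT exists for every invariant initial distribution of finite intensity \cite[Theorems 3.9 and 3.10]{GST}.

Three questions remained open; see Remark 3.12 of \cite{GST} and the discussion after its Theorem 3.10. When is the BRT unique if $d\ge2$? Can a kernel of bounded range show a \emph{phase transition}, that is, admit two BRTs with the same initial distribution? Can the process be started from the degenerate tessellation whose only cell is $\RR^d$? The results known to us are a uniqueness theorem for $d=1$ and a phase transition of infinite range, both in \cite{GST}, and constructions for cells that do not interact \cite{MNW,ST,MN23}. For particle systems on graphs there are general uniqueness theorems \cite{Harris,GR,GM}, and also an example of nonuniqueness \cite{GR}. These theorems need percolation or growth assumptions that a stationary tessellation need not satisfy.

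We answer the three questions as follows.
\begin{itemize}
\item[--] A BRT exists for every bounded kernel of bounded range and every initial distribution. No lower bound on the kernel, no condition on large cells and no moment condition is needed.
\item[--] For $d\le2$, the BRT in the existence theorem of \cite{GST} is unique, even among BRTs that are not translation invariant. For each $d\ge3$ this is false.
\item[--] The transition is governed by a moment. Uniqueness holds if the number of initial cells hitting a unit cube, weighted by a power of their diameters, has a finite moment of order $d-1$. For $d\ge2$, no smaller order suffices.
\item[--] Every moderate kernel has exactly one BRT with degenerate start. The same is true without the condition on large cells if the kernel does not remember past colours.
\end{itemize}

Several ideas are borrowed. Following a discrepancy backwards along Poisson clocks goes back to Harris \cite{Harris}; compare the causal chains of \cite{GR}. Our planar argument is a dynamic relative of the cut-set criterion of Nash-Williams \cite{NaWi}. The counterexample is built on a random forest of Bramson, Zeitouni and Zerner \cite{BZZ}. For the degenerate start we use the encapsulation idea of Mart\'inez and Nagel \cite{MN14}.

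Section 2 fixes the setting, Section 3 states the results, and Section 4 contains the proofs.

\section{Preliminaries}

\subsection{Tessellations and hyperplanes}

A \emph{cell} is a convex polytope in $\RR^d$ with nonempty interior, marked with a colour from a Polish space $\Sigma$. Geometric operations refer to the polytope. A \emph{tessellation} is a locally finite family of cells with disjoint interiors that covers $\RR^d$, and $\TT$ is the space of tessellations. We write $B_R$ for the closed centred ball of radius $R$, and $Q_x=x+[0,1]^d$ for $x\in\ZZ^d$. Let $N_x(T)$ be the number of cells of $T$ that hit $Q_x$. The set of translation invariant laws $P$ on $\TT$ with $\int N_0\,\dd P<\infty$ is denoted by $\PT$.

A \emph{bi-coloured hyperplane} $H=(v,y,\sigma^+,\sigma^-)$ has a unit normal $v$, a signed distance $y$ from the origin, and a colour for each half-space. When $H$ divides a cell, the two pieces receive these colours. We fix a translation invariant reference measure
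\[
\Lambda(\dd H)=\lambda(\dd v)\,\dd y\,\mu(v,\dd\sigma^+,\dd\sigma^-),
\]
where $\lambda$ is finite and $\mu$ is a probability kernel. We make the usual assumption that $\lambda$ is not concentrated on a great subsphere. (It is not made in \cite{GST}, and Theorems \ref{thm:ex} and \ref{thm:moment} do not use it.) Let $\hit A$ be the set of hyperplanes hitting $A$. There are then constants $0<\lambda_*\le\lambda^*$ such that, for compact convex $A$,
\[
\lambda_*\diam A\le\Lambda\hit A\le\lambda^*\diam A .
\]
Hyperplanes that only touch a cell form a null set and are ignored.

\subsection{Branching random tessellations}

A \emph{branching tessellation} is a right-continuous family $\bT=(T_s)_{0\le s\le1}$ in $\TT$ in which each cell of $T_0$ undergoes finitely many successive divisions, and no two divisions are simultaneous. Let $\mathscr D(\bT)$ be the set of triples $(s,c,H)$ such that $H$ divides $c$ at time $s$. We write $\bT_s$ and $\bT_{s-}$ for the history up to time $s$ and before time $s$, frozen afterwards.

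All division kernels in this paper have a density with respect to $\Lambda$. So by a \emph{kernel} we mean a measurable function $\psi(s,\bT_s,c,H)\ge0$, defined for $c\in T_s$ and $H\in\hit c$.

\begin{definition}
A \emph{BRT for $\psi$} is a law on branching tessellations under which
\begin{equation}\label{eq:def}
\EE\sum_{(s,c,H)\in\mathscr D(\bT)}f(s,\bT_{s-},c,H)
=\EE\int_0^1\dd s\sum_{c\in T_s}\int_{\hit c}\Lambda(\dd H)\,(\psi f)(s,\bT_s,c,H)
\end{equation}
for all measurable $f\ge0$. A BRT \emph{with degenerate start} is defined in the same way for families $(T_s)_{0<s\le1}$ that are branching tessellations on each interval $[\delta,1]$, and in which every bounded set is hit by only one cell when $s$ is small.
\end{definition}

Equation \eqref{eq:def} is one of the three equivalent descriptions in \cite[Theorem 3.1]{GST}; the others are the forward equation and the Gibbs property. We do not include the first-moment condition of \cite{GST} in the definition. For bounded $\psi$ and $P\in\PT$ it follows from Lemma \ref{lem:size}(a).

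\subsection{Conditions on the kernel}

Let $r$, $\kappa$ and $0<k\le1\le K$ be constants. We may and do assume $r\ge\sqrt d$. Following \cite{GST}, $\psi$ is \emph{moderate} if:
\begin{itemize}
\item[(M1)] $\psi$ is unchanged when $\bT_s$, $c$ and $H$ are translated together;
\item[(M2)] $\psi$ depends on $\bT_s$ only through the history of the tessellation restricted to $c+B_r$;
\item[(M3)] $k\le\psi\le K$;
\item[(M4)] $\int_{\hit c}|\psi(s,\bT_s,c,H)-1|\,\Lambda(\dd H)\le\kappa$.
\end{itemize}
We use two further notions of range.
\begin{itemize}
\item[(R)] $\psi$ depends on $\bT_s$ only through those cells of $T_u$, $u\le s$, that hit $c+B_r$.
\item[(R$^\circ$)] $\psi$ depends on $\bT_s$ only through the cells of $T_s$ that hit $c+B_r$ and the \emph{uncoloured} history of the tessellation restricted to $c+B_r$.
\end{itemize}
Each of (M2) and (R$^\circ$) implies (R). If there is only one colour, then (M2) implies (R$^\circ$).

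\begin{example}\label{ex:mut}
In the mutation model of \cite[Example 2.10]{GST}, the division rule of a cell depends on its shape, colour and age, and on the present colours of the adjacent cells. If its mutation rate is bounded and bounded away from zero, it satisfies (M1), (M3) and (R$^\circ$). In general it violates (M4), because the integral there grows with the width of the cell.
\end{example}

\section{Results}

\subsection{Existence}

Our first result removes (M4), the lower bound in (M3) and the moment condition from \cite[Theorem 3.10]{GST}.

\begin{theorem}\label{thm:ex}
Let $\psi$ be bounded and satisfy {\rm(R)}. Every law $P$ on $\TT$ is the initial distribution of a BRT for $\psi$. If {\rm(M1)} holds and $P$ is translation invariant, this BRT can be chosen translation invariant.
\end{theorem}

\subsection{Uniqueness and phase transition}

\begin{theorem}\label{thm:plane}
Let $d\le2$ and let $\psi$ be moderate, where {\rm(M2)} may be weakened to {\rm(R)}. For every $P\in\PT$ there is exactly one BRT for $\psi$ with initial distribution $P$.
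\end{theorem}

For general dimensions we introduce the weighted cell count
\[
\Xi_x(T)=\sum_{c\in T:\,c\cap Q_x\ne\varnothing}(1+\diam c)^{2d+3}.
\]

\begin{theorem}\label{thm:moment}
Let $\psi$ be bounded and satisfy {\rm(R)}. If $P$ is translation invariant and $\int\Xi_0^{d-1}\,\dd P<\infty$, there is exactly one BRT for $\psi$ with initial distribution $P$. For $d\ge2$, the same holds for every $P$, invariant or not, under which almost surely
\begin{equation}\label{eq:growth}
\limsup_{R\to\infty}R^{-d}\sum_{|x|\le R}\Xi_x^{d-1}<\infty .
\end{equation}
\end{theorem}

The hypothesis holds if the number and the diameters of the cells hitting $Q_0$ have moments of all orders, as for the Poisson--Voronoi, Poisson--Delaunay, Poisson hyperplane and STIT tessellations. For cells of bounded diameter it reads $\int N_0^{d-1}\dd P<\infty$. The next theorem shows that this order is optimal.

\begin{theorem}\label{thm:phase}
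Let $0<\varepsilon\le1$. In each of the following cases there are a kernel $\psi$ with values in $\{1,1+\varepsilon\}$ that ignores colours, a translation invariant law $P$, and two mutually singular, translation invariant BRTs for $\psi$ with initial distribution $P$.
\begin{itemize}
\item[\rm(a)] $d\ge2$, $\psi$ is moderate, all initial cells have diameter at most $\sqrt d$, and $\int N_0^p\,\dd P<\infty$ for all $0<p<d-1$.
\item[\rm(b)] $d=2$, $\psi$ satisfies {\rm(M1)}, {\rm(R)} and {\rm(M3)}, and $\int N_0^p\,\dd P<\infty$ for all $p>0$.
\end{itemize}
\end{theorem}

Theorems \ref{thm:plane}, \ref{thm:moment} and \ref{thm:phase}(a) together give the following.

\begin{corollary}
{\rm(a)} The BRT is unique for all moderate kernels and all $P\in\PT$ if and only if $d\le2$.

{\rm(b)} Let $d\ge2$ and $p>0$. The BRT is unique for all moderate kernels and all translation invariant $P$ with $\int\Xi_0^p\,\dd P<\infty$ if and only if $p\ge d-1$.
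\end{corollary}

\begin{remark}
By Theorem \ref{thm:phase}(b), for kernels with property (R) one can omit neither (M4) from Theorem \ref{thm:plane} nor the diameters from Theorem \ref{thm:moment}. We do not claim that the power $2d+3$ is optimal, and we do not determine which weight, if any, is needed for moderate kernels when $d\ge3$.
\end{remark}

\subsection{The degenerate start}

\begin{theorem}\label{thm:deg}
Let $d\ge1$ and let $\psi$ satisfy {\rm(M3)}. Suppose that
\[
\text{\rm(I)}\ \ \psi\text{ satisfies {\rm(R)} and {\rm(M4)}},\qquad\text{or}\qquad
\text{\rm(II)}\ \ \psi\text{ satisfies {\rm(R$^\circ$)}}.
\]
Then there is exactly one BRT for $\psi$ with degenerate start. Under {\rm(M1)} it is translation invariant.
\end{theorem}

Case (I) contains all moderate kernels. Case (II) allows scale-invariant kernels and contains Example \ref{ex:mut}. On the basis of a simulation, \cite[Remark 3.12]{GST} suggests that this example might have a phase transition. It has none for the degenerate start, nor for any initial distribution covered by Theorem \ref{thm:moment}.

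\section{Proofs}

All kernels below are bounded by $K$. Unless indicated otherwise, $C$ and $\gamma$ are positive constants that depend only on $d,\Lambda,r,k,K,\kappa$ and may change from line to line.

\subsection{Poisson representation and basic estimates}

Fix a dense sequence $q_1=0,q_2,\dots$ in $\RR^d$. The \emph{label} $i(c)$ of a cell is the least $i$ with $q_i$ in its interior, so the cells of a tessellation have distinct labels. Let $\Pi$ be a Poisson process of points $(s,i,H,z)$, where $s\in(0,1]$, $i\in\NN$ and $z\in[0,K]$, with intensity $\dd s\,\Lambda(\dd H)\,\dd z$ for each $i$. A point is a \emph{proposal} for $c\in T_{s-}$ if $i=i(c)$ and $H\in\hit c$. It is \emph{accepted} if $z\le\psi(s,\bT_{s-},c,H)$.

Let $(\cF_s)$ be a filtration to which $\Pi$ is adapted, such that the points after time $s$ are independent of $\cF_s$. A \emph{solution} is an adapted branching tessellation whose divisions are exactly the accepted proposals.

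\begin{lemma}\label{lem:couple}
The law of a solution is a BRT for $\psi$. Conversely, consider countably many BRTs, possibly for different kernels, which all have the same initial distribution or all have degenerate start. They can be realised as solutions with the same filtration, the same $\Pi$ and, in the first case, the same $T_0$.
\end{lemma}

\begin{proof}
The first claim is the compensation formula. Conversely, take one BRT and an independent copy $\Pi'$ of the Poisson process. For each division $(s,c,H)$ form the point $(s,i(c),H,U\psi(s,\bT_{s-},c,H))$, where the variables $U$ are independent and uniform on $[0,1]$. Add all points of $\Pi'$ that are not accepted proposals. By \eqref{eq:def}, the compensator of the resulting process $\Pi$ is the deterministic intensity above, and no two points are simultaneous. Such a process is Poisson with respect to the joint filtration \cite[Theorem II.4.8]{JS}. Thus $\bT$ is a solution.

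For several BRTs we proceed as Yamada and Watanabe \cite{YW}, and make them conditionally independent given $(T_0,\Pi)$. For each of them, the conditional law of $\bT_s$ given $(T_0,\Pi)$ involves only $T_0$ and the points up to time $s$. So the later points are independent of the joint past.
\end{proof}

Two solutions have a \emph{conflict} in $c$ at time $s$ if both contain $c$ just before $s$ and exactly one accepts a proposal for $c$ at time $s$. If they have the same cells hitting a bounded set at some time, this remains true until a conflict occurs in such a cell. Hence, if they have the same $T_0$ and the same kernel with property (R), then
\begin{equation}\label{eq:cause}
\text{each conflict in a cell $c$ is preceded by a conflict in a cell hitting $c+B_r$.}
\end{equation}

\begin{lemma}\label{lem:size}
Let $\bT$ be a solution, $a\in T_s$, and let $A$ be compact and convex with diameter $w$. Let $Y(\ell)$ be the number of cells of $T_{s+u}$ inside $a$ that hit $A$ and have diameter at least $\ell$.
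\begin{itemize}
\item[\rm(a)] For $p\in\NN$ we have $\EE[Y(0)^p\,|\,\cF_s]\le\exp(2^pK\lambda^*wu)$.
\item[\rm(b)] If $\psi\ge k$, then $\EE[Y(\ell)\,|\,\cF_s]\le C\exp(Cwu-\gamma\ell u)$.
\end{itemize}
For a degenerate start, both bounds hold with $s=0$ and $a=\RR^d$.
\end{lemma}

\begin{proof}
Both pieces of a divided cell can hit $A$ only if the hyperplane hits $A$. So the number $n$ of cells in $a$ that hit $A$ increases by one at rate at most $K\lambda^*wn$. Since $(n+1)^p-n^p\le2^pn^{p-1}$ for $n\ge1$, stopping and Gronwall's inequality give (a).

For (b) put $\eta=\lambda_*/(16\lambda^*)$. By (a) we may assume $w\le\eta\ell$. Fix $x\in A$. Every cell counted by $Y(\ell)$ hits the sphere of radius $\ell/2$ about $x$. Cover this sphere by $C$ balls of radius $\eta\ell$ centred on it, and let $A'$ be one of them. The hyperplanes that strictly separate $A$ from $A'$ have measure at least
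\[
\lambda_*\ell/2-\lambda^*(w+2\eta\ell)\ge\lambda_*\ell/4 .
\]
Such a hyperplane divides any cell hitting both $A$ and $A'$ into pieces that do not. Thus the number $n$ of cells in $a$ hitting both sets increases at rate at most $K\lambda^*wn$ and decreases at rate at least $k\lambda_*\ell n/4$. Its mean at time $s+u$ is at most $\exp(K\lambda^*wu-k\lambda_*\ell u/4)$, and (b) follows.

For a degenerate start, apply the bounds on the event that only one cell of $T_s$ hits $A$, and let $s\downarrow0$.
\end{proof}

\begin{lemma}\label{lem:order}
Let $a_1,\dots,a_n$ be distinct cells of $T_t$ and let $I\subset[t,t+1]$ be an interval. Consider the event that there are times $s_1>\dots>s_n$ in $I$ such that a cell inside $a_i$ receives a proposal at time $s_i$, for each $i$. Given $\cF_t$, its probability is at most
\[
\frac{(C|I|)^n}{n!}\prod_{i=1}^n(1+\diam a_i)^d .
\]
\end{lemma}

\begin{proof}
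Let $Z_i(s)$ be the number of pairs $(c,x)$ with $c\in T_s$, $c\subset a_i$ and $c\cap Q_x\ne\varnothing$. Then $Z_i(t)\le C(1+\diam a_i)^d$. With $\alpha=K\Lambda\hit{Q_0}$, both the drift of $Z_i$ and the rate of proposals inside $a_i$ are at most $\alpha Z_i$. Different $Z_i$ never jump together. Therefore
\[
M_j(s)=e^{-j\alpha(s-t)}\prod_{i\le j}Z_i(s)
\]
is a nonnegative supermartingale. Put $\tau_n=\inf I$, and let $\tau_j$ be the time of the first proposal inside $a_{j+1}$ after $\tau_{j+1}$. Define $f_j(s)=\EE[\mathbf 1_{\{\tau_j\le s\}}M_j(s)\,|\,\cF_t]$ for $s\in I$. For $j<n$, the process $M_j$ does not jump at $\tau_j$. Optional stopping and compensation give
\[
f_j(s)\le\EE\big[\mathbf 1_{\{\tau_j\le s\}}M_j(\tau_j)\,\big|\,\cF_t\big]
\le\alpha e^\alpha\int_{\inf I}^sf_{j+1}(u)\,\dd u .
\]
Since $f_n\le M_n(t)$, iteration bounds $f_0$ as claimed.
\end{proof}

\subsection{Existence}

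\begin{proof}[Proof of Theorem \ref{thm:ex}]
Under the kernel $\psi\mathbf 1_{\{c\subset B_j\}}$, only finitely many initial cells can divide. A solution can then be built one proposal at a time, and the estimate of Lemma \ref{lem:size}(a) excludes explosion. Let $\bP^j$ be its law. In the invariant case, replace $\bP^j$ by the average of its translates over $B_{j/2}$. In both cases $\bP^j$ has initial distribution $P$, and it satisfies \eqref{eq:def} for all $f$ that vanish unless $c\subset B_{j/2}$.

Let $\cG_n$ be generated by $T_0$ and the divisions inside the initial cells that hit $B_n$. Let $E_{n,m}\in\cG_n$ be the event that these cells lie in $B_m$ and have at most $m$ descendants in total at time $1$. Lemma \ref{lem:size}(a), applied conditionally on $T_0$, shows that
\begin{equation}\label{eq:tight}
\lim_{m\to\infty}\sup_j\bP^j(E_{n,m}^c)=0 .
\end{equation}
The division rates are bounded by $K\Lambda$. So, given $T_0$, the law of the first $l$ divisions $(s_i,c_i,H_i)$ inside these cells is bounded by
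\[
\prod_{i=1}^l\Big(K\,\dd s_i\sum_{c_i}\mathbf 1_{\hit{c_i}}(H_i)\,\Lambda(\dd H_i)\Big),
\]
where $c_i$ runs through the cells present after $i-1$ divisions. Hence the restrictions of all $\bP^j$ to $\cG_n$ and $E_{n,m}$ are bounded by one finite measure $\nu_{n,m}$. Their densities are weakly sequentially compact in $L^2(\nu_{n,m})$. By \eqref{eq:tight} and a diagonal argument, a subsequence of $(\bP^j)$ converges setwise on every $\cG_n$ to a probability measure. These limits are consistent. Kolmogorov's theorem gives a law $\bP$ of $T_0$ together with a finite sequence of divisions in each initial cell. The division times are distinct because of the domination by $\nu_{n,m}$.

Let $f$ be bounded, $\cG_{n'}$-measurable in the history for some $n'$, and zero unless $c\subset B_n$ and $\bT_s\in E_{n,m}$. By (R), both random variables in \eqref{eq:def} are then bounded and measurable with respect to some $\cG_{n''}$. So \eqref{eq:def} passes to the limit, and a monotone class argument extends it to all $f\ge0$.

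In the invariant case, $\bP^j$ and its translate by $x$ differ by at most $C|x|/j$ in total variation. Hence $\bP$ is invariant.
\end{proof}

\subsection{Uniqueness under a moment condition}\label{sec:moment}

\begin{proof}[Proof of Theorem \ref{thm:moment}]
Existence is known. Realise two BRTs as in Lemma \ref{lem:couple} and condition on $T_0$. Call two distinct initial cells \emph{neighbours} if their distance is at most $r$. Let $\tau_a$ be the time of the first conflict inside $a\in T_0$. If the solutions differ, then \eqref{eq:cause} produces an infinite \emph{chain} $a_1,a_2,\dots$ of successive neighbours with $\tau_{a_1}>\tau_{a_2}>\cdots$.

By passing from each member to its last neighbour in the chain, we can arrange that only consecutive members are neighbours. Each $Q_x$ then hits at most two members. The times $\tau_{a_i}$ converge. So, for any $\delta>0$, a tail of the chain has its times in one of finitely many fixed intervals of length $\delta$. It suffices to choose $\delta=\delta(T_0)$ such that, for each such interval $I$ and each $a_1\in T_0$, there is almost surely no chain that starts at $a_1$ and has its times in $I$.

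\emph{The case $d\ge2$.} For invariant $P$, the ergodic theorem gives \eqref{eq:growth}. Let $A\ge1$ exceed the upper limit in \eqref{eq:growth}, which does not depend on the centre of the balls. Put $\theta=1+1/(d+3)$. Let $L$ range over $1,2,4,\dots$, and let $\ell(a)$ be the least $L$ with $\diam a\le L$.

Fix a large $m$ and put $S=\sum_{i\le m}\ell(a_i)$. Since $\sum_LL^{1-\theta}<\infty$, there is an $L$ for which the number $n$ of indices $i\le m$ with $\ell(a_i)=L$ satisfies
\[
m\le S\le CnL^\theta .
\]
We keep only these $n$ cells. Choose sites $y_1,\dots,y_n$ whose cubes hit them, in order, and a fixed site $y_0$ whose cube hits $a_1$. No site occurs more than twice among $y_1,\dots,y_n$, and $\sum_j|y_j-y_{j-1}|\le CS\le CnL^\theta$. The number of such sequences of sites is at most
\[
e^{Cn}\Big(\sum_{y\in\ZZ^d}e^{-|y|/L^\theta}\Big)^n\le(CL^{\theta d})^n .
\]
For a fixed sequence, sum the bound of Lemma \ref{lem:order} over all cells of class $L$ that hit the respective cubes. The result is at most
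\[
\frac{(C\delta L^{-d-3})^n}{n!}\prod_{j=1}^n\Xi_{y_j}.
\]
If $m$ is large, the inequality of arithmetic and geometric means gives
\[
\prod_{j=1}^n\Xi_{y_j}\le\Big(\frac2n\sum_{|y-y_0|\le CnL^\theta}\Xi_y^{d-1}\Big)^{n/(d-1)}\le(CAnL^{2\theta})^n ,
\]
where we used $d/(d-1)\le2$. Now $n^n\le e^nn!$ and $\theta(d+2)-d-3=-1/(d+3)$. So the probability of a chain is at most
\[
\sum_{n,L:\ CnL^\theta\ge m}\big(CA\delta\,L^{-1/(d+3)}\big)^n .
\]
If $CA\delta\le1/2$, this is the tail of a convergent series and tends to $0$ as $m\to\infty$.

\emph{The case $d=1$.} By recurrence, there is almost surely an $m$ such that each half-line contains infinitely many disjoint intervals of length $r$ that are hit by at most $m$ cells, all of diameter at most $m$. A chain is unbounded on one side of $a_1$. On that side take $n$ such intervals at mutual distances greater than $m$. The chain hits all of them, and the first members to do so are distinct and occur in spatial order. By Lemma \ref{lem:order} this has probability at most $(Cm^2)^n/n!$, which tends to $0$.
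\end{proof}

\subsection{Uniqueness in the plane}

Under a first moment alone, counting chains is too wasteful. We instead follow the distance from the origin to the nearest conflict, and show that its logarithm decreases slowly on the logarithmic time scale.

\begin{proof}[Proof of Theorem \ref{thm:plane}]
By Theorem \ref{thm:ex} there is a translation invariant BRT $\bT$. Let $\bT'$ be any other BRT with initial distribution $P$, and realise both as in Lemma \ref{lem:couple}. By (M4), each common cell has conflicts at rate at most $2\kappa$. Write $N_x=N_x(T_1)$. By Lemma \ref{lem:size}(a), $\EE N_0<\infty$.

\emph{Step 1: The front.} Fix $J\in\NN$ and put $R=\lfloor2^{J/2}\rfloor$ and $t_j=2^{-j}$. Let $\rho_s$ be the minimum of $R$ and of the numbers $\lfloor\dist(0,c)\rfloor$ over all cells $c$ that have had a conflict by time $s$. It suffices to show that $\rho_1\to\infty$ in probability as $J\to\infty$.

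By \eqref{eq:cause}, a jump of $\rho$ at time $s$ comes from a conflict in a cell $c\in T_{s-}$ with
\[
\dist(0,c)<\rho_{s-}\quad\text{and}\quad\max_{x\in c}|x|\ge\rho_{s-}-r .
\]
Call such cells \emph{critical}. A critical cell \emph{spans} the integer $n$ if $\dist(0,c)<n\le\rho_{s-}$. A conflict in $c$ makes $\rho$ jump over exactly the integers spanned by $c$. If $c$ spans $n$, then
\begin{equation}\label{eq:span}
c\text{ hits }A_n:=\{x:n-r\le|x|\le n\}\qquad\text{and}\qquad r+\diam c\ge\rho_{s-}-n .
\end{equation}
The first jump needs a conflict in a cell hitting $A_R$. Since $d\le2$, this set is covered by $CR$ unit cubes. Hence
\begin{equation}\label{eq:start}
\Prob(\rho_{t_J}<R)\le Ct_JR\,\EE N_0\longrightarrow0 .
\end{equation}

\emph{Step 2: A weighted distance.} Fix $\eta\in(0,1)$ and $1\le j\le J$, and write $t=t_j$. For $s\in[t,2t]$ and $c\in T_s$, let $\xi(c)=t(r+\diam\hat c)$, where $\hat c\in T_t$ is the ancestor of $c$. Define
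\[
m_s(n)=\eta n+\sum_{c\in T_s:\,c\cap A_n\ne\varnothing}\big(\eta+\xi(c)^2/\eta\big),\qquad
V_j=\sum_{t<s\le2t}\ \sum_{\rho_s<n\le\rho_{s-}}\frac1{m_{s-}(n)} .
\]
The weights $m_s(n)$ are adapted and nondecreasing in $s$. At a given time $s$, abbreviate $\rho=\rho_{s-}$ and $m=m_{s-}$, and let $\nu(n)$ be the number of critical cells that span $n$. By \eqref{eq:span},
\[
\frac{\nu(n)}{m(n)}\le g(\rho-n),\quad\text{where}\quad g(i)=\frac1{\eta+t^2i^2/\eta}
\quad\text{and}\quad\sum_{i\ge0}g(i)\le\frac1\eta+\frac2t .
\]
So the compensator of $V_j$ is at most $2\kappa(t/\eta+2)$.

We also need a second moment. Since $m(n')\ge\eta n'$, the squares of the jumps that the critical cells can cause add up to at most
\[
2\sum_{n\le\rho}\frac{\nu(n)}{m(n)}\sum_{n'=n}^{\rho}\frac1{m(n')}
\le\frac2\eta\sum_{n\le\rho}g(\rho-n)\Big(1+\log\frac\rho n\Big)\le\frac{C_\eta}t .
\]
For the last step, the logarithm is bounded when $n\ge\rho/2$. When $n<\rho/2$, we use $g(\rho-n)\le1/(t\rho)$ and $\sum_{n\le\rho}\log(\rho/n)\le\rho$. The martingale part of $V_j$ therefore has variance at most $C_\eta$. Altogether, uniformly in $J$,
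\begin{equation}\label{eq:V}
\EE V_j\le2\kappa(t_j/\eta+2),\qquad\EE V_j^2\le C_\eta .
\end{equation}

\emph{Step 3: Comparison with logarithmic distance.} Put
\[
\Delta_j=\sum_{\rho_{2t}<n\le\rho_t}\frac1n,\qquad G_j=\sup_{M\in\NN}M^{-2}\sum_{n\le M}m_{2t}(n).
\]
The Cauchy--Schwarz inequality, the monotonicity of the weights and summation by parts give
\[
\Delta_j^2\le V_j\sum_{\rho_{2t}<n\le\rho_t}\frac{m_{2t}(n)}{n^2}\le V_jG_j(1+2\Delta_j).
\]
Hence $\Delta_j\le2V_jG_j+(V_jG_j)^{1/2}$. With $X_J=J^{-1}\sum_{j\le J}V_jG_j$, we obtain
\begin{equation}\label{eq:sum}
\frac1J\sum_{\rho_1<n\le\rho_{t_J}}\frac1n\le2X_J+X_J^{1/2}.
\end{equation}

\emph{Step 4: The size of $G_j$.} Let $W_{j,x}$ be the sum of $\xi(c)^8$ over the cells of $T_{2t}$ that hit $Q_x$. By Lemma \ref{lem:size}(a),
\[
\EE W_{j,0}\le C\,\EE\sum_{c\in T_t:\,c\cap Q_0\ne\varnothing}\big(t(r+\diam c)\big)^8 .
\]
Given $T_0$, Lemma \ref{lem:size} shows that the descendants of an initial cell $a$ hitting $Q_0$ contribute at most $C\min\{1,t^8(r+\diam a)^8\}$. Since $P\in\PT$, dominated convergence gives $\EE W_{j,0}\to0$ as $j\to\infty$.

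For a stationary field $Y_x\ge0$, let $Y^*=\sup_{M\ge1}M^{-d}\sum_{|x|\le M}Y_x$. Wiener's maximal inequality \cite[Chapter 6]{Kr} states that $\Prob(Y^*>y)\le C\,\EE Y_0/y$. Integrating it gives $\EE (Y^*)^{1/2}\le C(\EE Y_0)^{1/2}$. Thus $1\le N^*<\infty$ almost surely, and $\EE(W_j^*)^{1/2}\to0$.

Each cube hits at most $C$ of the sets $A_n$. Using $d\le2$ and H\"older's inequality with exponents $4/3$ and $4$, we find
\[
G_j\le C\big(\eta N^*+\eta^{-1}(N^*)^{3/4}(W_j^*)^{1/4}\big)
\le CN^*\big(\eta+\eta^{-1}(W_j^*)^{1/4}\big).
\]
By \eqref{eq:V} and the Cauchy--Schwarz inequality, $\EE[V_j(W_j^*)^{1/4}]\to0$ as $j\to\infty$, uniformly in $J\ge j$. It follows that
\[
\limsup_{J\to\infty}\EE[X_J/N^*]\le C\eta .
\]
The left side of \eqref{eq:sum} does not depend on $\eta$, so it tends to $0$ in probability. On the other hand, $J^{-1}\sum_{n\le R}1/n\to\frac12\log2$. Together with \eqref{eq:start}, this shows that $\rho_1\to\infty$ in probability.
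\end{proof}

\subsection{Phase transition}

\begin{proof}[Proof of Theorem \ref{thm:phase}]
\emph{Step 1: Transmitting a signal from infinity.} Suppose that $T_0$ is partitioned into \emph{blocks} of cells. Each block has a \emph{type} $h\in\NN$ and a \emph{parent}, which is a block of larger type. A block of type $h$ contains $n_h$ \emph{relay cells} $c$, all with the same value $\beta_h=\Lambda\hit c$. Let $1\ge t_1>t_2>\cdots$ tend to $0$, put $I_h=(t_{h+1},t_h]$, and assume that
\begin{equation}\label{eq:relay}
\sup_h\beta_ht_h<\infty,\qquad\frac{n_h\beta_h|I_h|}{\log h}\to\infty .
\end{equation}
For $\chi\in\{0,1\}$ let
\[
p_h^\chi=e^{-\beta_ht_{h+1}}\big(1-e^{-(1+\chi\varepsilon)\beta_h|I_h|}\big).
\]
The \emph{signal} of a block of type $h$ is $1$ if at least $n_h(p_h^0+p_h^1)/2$ of its relay cells are divided during $I_h$, and $0$ otherwise. Here only the original relay cells count, not their pieces. Put $\psi=1+\varepsilon$ if $c$ is an undivided relay cell in a block of type $h$, the time lies in $I_h$, and the parent's signal is $1$. Otherwise put $\psi=1$. The parent's signal is known by time $t_{h+1}$, so $\psi$ depends only on the past.

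Let $f_b(\chi)$ be the signal that a block $b$ of type $h$ produces from $\Pi$ when $\chi$ is used in place of its parent's signal. It is determined by $\Pi$ up to time $t_h$. Given $T_0$, the relevant count is binomial with parameters $n_h$ and $p_h^\chi$. By \eqref{eq:relay}, there is a constant $\gamma'>0$ with $p_h^0\ge\gamma'\beta_h|I_h|$ and $p_h^1\ge(1+\gamma')p_h^0$. The Chernoff bound then shows that the probability that $f_b$ is not the identity is bounded by a summable function of $h$.

Let $b_0=b,b_1,b_2,\dots$ be the line of ancestors of $b$. Their types increase strictly. By the Borel--Cantelli lemma, $f_{b_n}$ is the identity for all large $n$. Hence
\[
g^\chi(b)=\lim_{n\to\infty}f_{b_0}\circ\dots\circ f_{b_n}(\chi)
\]
exists, is determined by $\Pi$ up to time $t_h$, and satisfies $g^\chi(b)=f_b(g^\chi(b_1))$. Feeding $g^\chi(b_1)$ into each block $b$ therefore defines a solution $\bT^\chi$ for $\psi$, with signals $g^\chi$. Along every line of ancestors its signals are eventually equal to $\chi$. So the laws of $\bT^0$ and $\bT^1$ are mutually singular.

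Finally, $\bT^\chi$ is the local limit, as $n\to\infty$, of the processes in which all blocks of type at least $n$ receive the input $\chi$. If the block structure is stationary, the laws of these processes are translation invariant, and so is that of $\bT^\chi$.

\emph{Step 2: Proof of} (a). By \cite[Theorem 2]{BZZ}, for $d\ge2$ there is a stationary random map that sends each site of $\ZZ^d$ to a nearest neighbour, has no cycles, and has the following property. The length of the longest orbit segment ending at $0$ is at least $n$ with probability $O(n^{1-d})$. Let $h(x)$ be one plus the corresponding length at $x$. Then $h$ is stationary, every site has a nearest neighbour with a larger value of $h$, and $\Prob(h(0)\ge n)\le Cn^{1-d}$.

Put $n_h=\lceil h\log^4(h+2)\rceil$. This sequence is strictly increasing and starts at $2$. Make $Q_x$ a block of type $h=h(x)$ as follows. Halve it by a hyperplane orthogonal to the first axis, keep the lower half as one cell, and cut the upper half into $n_h$ equal slabs parallel to that hyperplane. The slabs are the relay cells. The parent is the first adjacent block of larger type, in a fixed order of the $2d$ directions. Give all cells one colour, shift the tessellation by a uniform vector in $Q_0$, and call its law $P$. The tail bound on $h$ gives $\int N_0^p\,\dd P<\infty$ for $p<d-1$.

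Choose $|I_h|$ proportional to $1/(h\log^2(h+2))$, with total length $1$. Since $\lambda_*\le\beta_h\le\lambda^*\sqrt d$, condition \eqref{eq:relay} holds.

It remains to define $\psi$ for all histories. In an arbitrary $T_0$, call every translate of the above pattern a block of type $h$. The thick half fixes the position of the pattern, so a slab belongs to at most one block. Define parents as before, and put $\psi=1$ unless $c$ is an undivided relay cell of a block that has a parent. The block and its $2d$ adjacent cubes lie in the interior of $c+B_{3\sqrt d}$. So (M1), (M2) and (M3) hold. Condition (M4) holds because $\psi=1$ whenever $\diam c>\sqrt d$.

\emph{Step 3: Proof of} (b). Let $U_1,U_2$ be independent uniform $2$-adic integers, and let $v_i(x)$ be the $2$-adic valuation of $x_i+U_i$. A \emph{bar} of type $2m+1$, $m\ge0$, is a maximal horizontal run of squares $Q_x$ with $v_2(x)=m\ge v_1(x)$. A bar of type $2m$, $m\ge1$, is a maximal vertical run with $v_1(x)=m>v_2(x)$. The bars tile the plane, and their lengths are $2^{m+1}-1$ and $2^m-1$, respectively. The square that follows the right or upper end of a bar belongs to a bar of larger type, which we take as the parent.

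Cut each bar of type $h$ lengthwise into $n_h=h+1$ equal relay cells, and shift uniformly as before. The type of the bar containing $Q_0$ has an exponential tail, so $N_0$ has all moments. With $t_h=2^{-h/2}$, the products $\beta_ht_h$ and $\beta_h|I_h|$ are bounded and bounded away from zero. Thus \eqref{eq:relay} holds.

In an arbitrary $T_0$, blocks are again translates of these patterns. Put $\psi=1$ unless $c$ is a relay cell of exactly one block and this block has exactly one parent. This proviso holds in our tessellation, because two bars of the same type never share a long side. All relay cells of the block and of its parent hit $c+B_3$. So (M1), (R) and (M3) hold.
\end{proof}

\subsection{The degenerate start}

We assume (M3) and one of the cases (I), (II). Multiplying lengths by $t\le1$ and times by $1/t$ preserves the intensity of $\Pi$ and the bounds $k,K$, and it does not increase the range. We call the resulting units \emph{$t$-units}. Lemmas \ref{lem:size} and \ref{lem:order} hold in these units with the same constants.

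Two solutions \emph{agree on $A$ at time $t$} if the following holds. In case (I), they have the same cells hitting $A$ at all times up to $t$. In case (II), they have the same cells hitting $A$ at time $t$, and the same uncoloured history in $A$ up to $t$. In both cases, agreement passes to subsets of $A$ and persists until a conflict occurs in a cell hitting $A$. If both solutions use $\psi$, agreement on $c+B_r$ excludes a conflict in $c$.

Put $\zeta=1/(10(d+1))$ and let $M$ be large. A tessellation is \emph{fine at scale $t$} if, in $t$-units, each cube $Q_x$ hitting $B_M$ is hit by at most $M^\zeta$ cells, all of diameter at most $M^\zeta$. For two solutions $\bT,\bT'$, let $E_t$ be the event that they agree on $B_{M/t}$ at time $t$ and that $T_t$ is fine at scale $t$.

\begin{lemma}\label{lem:prop}
Suppose both solutions use $\psi$ after time $t$. On $E_t$, the conditional probability given $\cF_t$ of a conflict after time $t$ in a cell hitting $B_{M/(2t)}$ is at most $C/M$.
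\end{lemma}

\begin{proof}
Put $u_j=2^jt$ and $M_j=2^jM$, for $j\ge0$ with $u_j<1$. We work in $u_j$-units, in which the ball $B_{M/t}$ has radius $M_j$. Each unit cube $Q_x$ hitting this ball is hit by at most $M^\zeta$ cells of $T_t$. We claim that, with probability at least $1-C/M_j$, each of these cubes is hit by at most $M_j^{2\zeta}$ cells of $T_{u_j}$, all of diameter at most $M_j^{2\zeta}$. For $j=0$ this is part of $E_t$. For $j\ge1$ the elapsed time lies in $[1/2,1]$, and the claim follows from Lemma \ref{lem:size}, with $p$ large, and a union bound over $CM_j^d$ cubes.

Assume these bounds, and suppose that no cell hitting $B_\rho$ has had a conflict between times $t$ and $u_j$, where $\rho\le M_j$. Consider a conflict before time $u_{j+1}$ in a cell hitting $B_{\rho-\sqrt{M_j}}$. As in Section \ref{sec:moment}, it produces a chain of
\[
n=\big\lfloor\sqrt{M_j}/(M_j^{2\zeta}+r)\big\rfloor
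\]
successive neighbours in $T_{u_j}$, all hitting $B_\rho$, whose first conflicts after $u_j$ occur at decreasing times. There are at most $CM_j^{d+1}$ choices for the first member and at most $CM_j^{2\zeta(d+1)}$ for each further one. By Lemma \ref{lem:order}, the probability of such a chain is at most
\[
CM_j^{d+1}\big(CM_j^{2\zeta(2d+1)}/n\big)^n\le CM_j^{d+1}\big(CM_j^{-1/10}\big)^n\le C/M_j .
\]
The error probabilities add up to $C/M$. In the original units, the total loss of radius is $\sum_j\sqrt{M_j}/u_j\le4\sqrt M/t$, which is less than $M/(2t)$.
\end{proof}

\begin{lemma}\label{lem:meet}
For each large $M$ there are $\delta>0$ and a finite set $F\subset[\delta,1/M]$ with the following property. Let $\bT,\bT'$ be solutions with degenerate start, each of which uses at any time either $\psi$ or the kernel $1$. Then, with probability at least $1-C/M$, the event $E_t$ occurs for some $t\in F$.
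\end{lemma}

\begin{proof}
Almost surely, the cell containing the origin has label $1$ at all times. We call it the \emph{zero cell}.

\emph{Case} (I). Call a proposal \emph{deviant} if it is accepted although $z>1$, or rejected although $z\le1$. By (M4) and Lemma \ref{lem:size}(a), the expected number of deviant proposals up to time $t$ for cells hitting $B_{M/t}$ is at most $C_Mt$. Suppose there is none in either solution.

For $u<s\le t$, the zero cell at time $s$ is then obtained from that at time $u$ by cutting with the hyperplanes of all points of label $1$ in $(u,s]$ with $z\le1$. As $u\downarrow0$, the zero cell increases to $\RR^d$. So its shape at each time $s\le t$ is determined by $\Pi$. The same is true of its colour, which comes from its last division. The two solutions thus have the same zero cell, and for small times this is the only cell hitting $B_{M/t}$. A conflict is deviant for one of the solutions, so they agree on $B_{M/t}$ at time $t$.

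By Lemma \ref{lem:size}, $T_t$ is fine at scale $t$ with probability at least $1-C/M$. Take $F=\{\delta\}$ with $\delta\le1/M$ and $C_M\delta\le1/M$.

\emph{Case} (II). We first work in $t$-units. The support of $\lambda$ contains a basis of $\RR^d$. By perturbing the facets of a large parallelepiped, we find $L=L(M)$ and disjoint sets $\mathcal H_1,\dots,\mathcal H_{2d}\subset\hit{B_L}$ of positive measure with this property: any choice of one hyperplane from each set gives the $2d$ facets of a polytope $D$ with $B_{2M}\subset D\subset\operatorname{int}B_L$.

Let $\Gamma_t$ be the event that no point of label $1$ has its hyperplane in $\hit{B_L}$ up to time $1/4$. On $\Gamma_t$, both zero cells contain $B_L$ until that time. Independently of the past, the following has positive probability. The points of label $1$ hitting $B_L$ during $(1/4,1/2]$ are exactly one from each $\mathcal H_i$, and all have $z\le k$. Both solutions accept these points. At time $1/2$ both zero cells then equal $D$, with the same colour, and $B_{2M}$ has never been cut.

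Let $\bS$ be the evolution of $D$ during $(1/2,1]$ in which exactly the proposals with $z\le k$ are accepted. By Lemma \ref{lem:size}, there is $L'=L'(M)$ such that, with probability at least $1/2$, $S_1$ is fine and has at most $L'$ cells. The points with $z>k$ are independent of $\bS$. Given such an $\bS$, none of them is a proposal for $\bS$ with probability at least $\exp(-KL'\Lambda\hit{B_L})$. In that event both solutions coincide with $\bS$ in $D$, and $E_t$ occurs. In the original units, we have found $p=p(M)>0$ such that
\begin{equation}\label{eq:regen}
\Prob(E_t\,|\,\cF_{t/4})\ge p\qquad\text{on }\Gamma_t\in\cF_{t/4}.
\end{equation}

Now let $t$ run through the values $4^{-i}$. The probability of $\Gamma_t$ is positive and does not depend on $t$. The event that infinitely many $\Gamma_t$ occur depends only on the points of $\Pi$ with arbitrarily small times. By Kolmogorov's zero--one law it has probability one. Choose $m$ with $(1-p)^m\le1/M$. Then choose $\delta$ so small that, with probability at least $1-1/M$, the event $\Gamma_t$ occurs for at least $m$ elements of
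\[
F=\{4^{-i}:i\in\NN\}\cap[\delta,1/M].
\]
The intervals $(t/4,t]$, $t\in F$, are disjoint. By \eqref{eq:regen}, the probability that no $E_t$ occurs is at most $2/M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:deg}]
Consider two solutions as in Lemma \ref{lem:meet} that both use $\psi$ after time $\delta=\delta(M)$. Apply Lemma \ref{lem:prop} at the first $t\in F$ for which $E_t$ occurs. Since $M/(2t)\ge M$, we get
\begin{equation}\label{eq:agree}
\Prob\big(\text{the solutions agree on $B_M$ at all times in }[1/M,1]\big)\ge1-C/M .
\end{equation}
Uniqueness follows from Lemma \ref{lem:couple} by letting $M\to\infty$.

For existence, choose $\delta_n\downarrow0$ with $\delta_n\le\delta(2^n)$. Let $\bT^n$ use the kernel $1$ up to time $\delta_n$ and $\psi$ afterwards. Up to $\delta_n$ this is the STIT process with degenerate start \cite{MNW,NW}: its zero cell is the zero cell of the Poisson hyperplanes with label $1$ and $z\le1$, and the pieces cut off evolve independently. The continuation exists by the proof of Theorem \ref{thm:ex}, with the history up to $\delta_n$ in the role of $T_0$.

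Realise all $\bT^n$ with the same $\Pi$. By \eqref{eq:agree} and the Borel--Cantelli lemma, for all large $n$ the processes $\bT^n$ and $\bT^{n+1}$ agree on $B_{2^n}$ at all times in $[2^{-n},1]$. So they have an adapted limit $\bT$. On each bounded set and at each positive time, it agrees with $\bT^n$ for all large $n$. It therefore accepts a proposal exactly when $z\le\psi$.

For every $n$, a given ball stays inside the zero cell of $\bT^n$ until the first point of label $1$ hits it. This time is positive and does not depend on $n$, so $\bT$ has degenerate start. Finally, under (M1) every translate of its law is again a BRT for $\psi$ with degenerate start. Invariance thus follows from uniqueness.
\end{proof}

\end{document}
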